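\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAA}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\id}{Id}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A short proof of the mutation rule for $\Gamma$-stable cluster-tilting objects}
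\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $\Gamma$ act on a stably $2$-Calabi-Yau Frobenius category. We give a short self-contained proof of Demonet's theorem that the mutation of a $\Gamma$-stable cluster-tilting object without $\Gamma$-loops or $\Gamma$-$2$-cycles lifts the mutation of skew-symmetrizable matrices. When $\Gamma$ has square-free exponent, an elementary trace argument shows that Demonet's hypotheses exclude such loops and cycles. This second statement is not obtained for other groups, but groups of square-free exponent suffice to unfold every skew-symmetrizable matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cluster algebras and folding}
A cluster algebra \cite{FZ} is governed by an integer matrix $B$ with skew-symmetrizable principal part, together with its iterated mutations. With $[b]_+=\max(b,0)$, the mutation $\mu_x(B)$ changes the signs in the row and the column $x$, and replaces every other entry $b_{zy}$ by
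\begin{equation}\label{fz}
 b_{zy}+[b_{zx}]_+[b_{xy}]_+-[-b_{zx}]_+[-b_{xy}]_+ .
\end{equation}
For skew-symmetric matrices, this rule describes how the quiver of a cluster-tilting object changes when one summand is exchanged \cite{GLS}, \cite{BIRS}. Skew-symmetrizable matrices appear when a group $\Gamma$ acts on the quiver and arrows are counted along orbits. This count is compatible with mutation as long as there is no arrow inside an orbit (a $\Gamma$-loop) and no two orbits are joined in both directions (a $\Gamma$-$2$-cycle).

\subsection{Categorification with a group action}
Demonet \cite{De} carried out this folding in a stably $2$-Calabi-Yau Frobenius category $\Cr$ with an action of a finite group $\Gamma$. He attached a matrix $B(T)$ to each $\Gamma$-stable cluster-tilting object $T$ and defined the mutation of $T$ along an orbit of summands. His main result is \cite[theorem A]{De}, which we prove for every finite group in the following form (see theorem \ref{mutrule}):

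\begin{thmA}
Let $T$ be a $\Gamma$-stable cluster-tilting object and $\bar X$ an orbit of non-projective summands at which $T$ has no $\Gamma$-loop and no $\Gamma$-$2$-cycle. Then $\mu_{\bar X}(T)$ is a $\Gamma$-stable cluster-tilting object and
\[ B(\mu_{\bar X}(T))=\mu_{\bar X}(B(T)). \]
\end{thmA}

To iterate, one must know that $\Gamma$-loops and $\Gamma$-$2$-cycles never appear. This is the delicate part of \cite{De}, where the following hypothesis is in force (its terms are recalled below).
\begin{itemize}
 \item[(H)] There is a maximal $\Gamma$-stable rigid object without $\Gamma$-loops. Moreover, the indecomposable projective objects all have right, or all have left, rigid quasi-approximations.
\end{itemize}
We prove (see proposition \ref{maxct} and theorem \ref{nocycle}):

\begin{thmAA}
Assume \textup{(H)}. Then every maximal $\Gamma$-stable rigid object $T$ is cluster-tilting. If $\Gamma$ has square-free exponent, then $T$ has no $\Gamma$-loops and no $\Gamma$-$2$-cycles, so that theorem A applies to all $T$ and all $\bar X$.
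\end{thmAA}

On one point this falls short of \cite{De}, where the last assertion is stated for all groups of order invertible in the ground field. If $\Gamma$ has an element of order $p^2$ for a prime $p$, we prove theorem A, but we do not deduce its hypothesis from (H). Remark \ref{limit} describes the obstacle and a related difficulty in the original argument. In the other direction, two assumptions of \cite{De} are dropped: the characteristic may divide the order of $\Gamma$, and the action need not respect the Calabi-Yau duality.

\subsection{Method and earlier work}
The proof in \cite{De} first builds an equivariant category $\Cr\Gamma$ and develops mutation there. It then calls on theorems of Happel, Igusa, Iyama, Bongartz and Lenzing, and on the skew-symmetric mutation rule. The construction was later adapted to infinite quivers by Huang and Li \cite{HL} and to Higgs categories by Wu \cite{Wu}.

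We work in $\Cr$ alone and use none of these theorems. Theorem A follows from counting the composition factors of one module. For theorem A$'$, a $\Gamma$-loop or a $\Gamma$-$2$-cycle gives a twisted trace on $\End(T)$ which does not vanish on the radical. Such a trace extends to all of $\Cr$, where a morphism has the same trace as its restriction to its image. Hence nilpotent morphisms have trace zero, which is a contradiction.

The use of traces against nilpotent elements is due to Lenzing \cite{Le} (see also \cite{Ig}, \cite{ILP}). For trivial $\Gamma$, loops and $2$-cycles were excluded along these lines in \cite{GLS} and \cite{BIRS}, and the latter paper already isolates closure under subobjects as a hypothesis. Deriving the mutation rule in a Grothendieck group is an idea of \cite{GLS} and \cite{Pa}. The lemmas of section \ref{rigid} are known, and we include their short proofs.

\subsection{Applications}
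Section \ref{appl} shows that every skew-symmetrizable matrix is the folding of a quiver by a group of square-free exponent. Theorems A and A$'$ are therefore enough for the categorification of acyclic cluster algebras \cite[theorem C]{De}. The other application \cite[theorem B]{De}, the linear independence of cluster monomials, no longer needs a category. It holds in general by \cite{GHKK}, and Cao \cite{Ca} has recently deduced it in an elementary way from the Laurent phenomenon.

\section{Rigid objects}\label{rigid}

\subsection{Definitions and notation}
Let $k$ be an algebraically closed field. Let $\Cr$ be a $k$-linear, $\Hom$-finite, Krull-Schmidt Frobenius category with $\Ext^1(M,N)\simeq\Ext^1(N,M)^*$. Short exact sequences of $\Cr$ are always admissible. A finite group $\Gamma$ acts on $\Cr$ by exact $k$-linear auto-equivalences. As coherence permits, we identify $g(hM)$ with $(gh)M$.

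\begin{df}
An object $M$ is \emph{rigid} if $\Ext^1(M,M)=0$, \emph{$\Gamma$-rigid} if $\bigoplus_{g\in\Gamma}gM$ is rigid, and \emph{$\Gamma$-stable} if $gM\simeq M$ for all $g$. A basic object $T$ is \emph{cluster-tilting} if $\add T=\{M \mid \Ext^1(T,M)=0\}$. It is \emph{maximal $\Gamma$-stable rigid} if it is $\Gamma$-stable and rigid, and $\add T$ contains every $\Gamma$-stable $N$ such that $T\oplus N$ is rigid.
\end{df}

In both cases $\add T$ contains the projective objects. Whenever $\add U$ contains them, right $\add U$-approximations are admissible epimorphisms and left ones are admissible monomorphisms.

\begin{nt}
Let $T$ be basic. Its indecomposable summands are called its \emph{vertices}, and $S_X$ is the simple top of the $\End(T)$-module $\Hom(T,X)$. Powers of the radical are computed in $\add T$. The number of arrows from $X$ to $Y$ is
\[ a(X,Y)=\dim\rad(X,Y)/\rad^2(X,Y). \]
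Lifting bases of these spaces gives the \emph{source map} and the \emph{sink map}
\[ X\longrightarrow X^+=\bigoplus_Z Z^{a(X,Z)},\qquad X^-=\bigoplus_Z Z^{a(Z,X)}\longrightarrow X. \]
Up to isomorphism, the sink map is the only right minimal morphism of $\add T$ whose image under $\Hom(T,-)$ is $\rad(T,X)$. The source map has the dual property.
\end{nt}

\begin{df}
Let $T$ be basic and $\Gamma$-stable, and write $\bar X$ for the orbit of a vertex $X$. A \emph{$\Gamma$-loop} at $\bar X$ is an arrow $X\to gX$. A \emph{$\Gamma$-$2$-cycle} at $\bar X$ is a pair of arrows $X\to Y\to gX$.
\end{df}

By translation, there is a $\Gamma$-$2$-cycle at $\bar X$ as soon as some orbit is joined to $\bar X$ by arrows in both directions.

\subsection{Approximations}
The first lemma comes from \cite{GLS}.

\begin{lem}\label{kernel}
Let $U$ and $N$ be rigid, and let $0\to K\to U_0\to N\to0$ be exact, where $U_0\to N$ is a right $\add U$-approximation. Then $U\oplus K$ is rigid. The dual statement also holds.
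\end{lem}

\begin{proof}
The approximation property gives $\Ext^1(U,K)=0$. Hence $\Ext^1(K,U_0)=0$, and $\Ext^1(K,K)$ is the cokernel of $\Hom(K,U_0)\to\Hom(K,N)$. A morphism $K\to N$ extends to $U_0$ because $N$ is rigid, and the extension factors through the approximation. So this cokernel is zero.
\end{proof}

A \emph{$T$-resolution} of $M$ is an exact sequence $0\to M_1\to M_0\to M\to0$ with $M_0,M_1\in\add T$. \emph{Coresolutions} are defined dually.

\begin{lem}\label{resol}
Suppose that $T$ is cluster-tilting, or that $T$ is maximal $\Gamma$-stable rigid and $M$ is $\Gamma$-rigid. Then every right $\add T$-approximation of $M$ gives a $T$-resolution, and every left one gives a $T$-coresolution.
\end{lem}

\begin{proof}
The kernel $K$ of a right approximation satisfies $\Ext^1(T,K)=0$, which settles the first case. In the second, apply lemma \ref{kernel} to the sum of the translates of the approximation. It shows that $T\oplus\bigoplus_g gK$ is rigid, so $K\in\add T$. Left approximations are dual.
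\end{proof}

The next lemma is a form of an argument of Zhou and Zhu \cite{ZZ}.

\begin{lem}\label{transfer}
Let $T$ be cluster-tilting and let $T'$ be basic and rigid. If every vertex of $T$ has a $T'$-coresolution, then $T'$ is cluster-tilting.
\end{lem}

\begin{proof}
Let $\Ext^1(T',M)=0$. Take a $T$-resolution $0\to M_1\to M_0\to M\to0$ and $T'$-coresolutions $0\to M_i\to A_i\to D_i\to0$. The pushout of $M_1\to M_0$ and $M_1\to A_1$ is an extension of $M$ by $A_1$, which splits. This gives an exact sequence
\[ 0\to M_0\to A_1\oplus M\to D_1\to0. \]
Its pushout along $M_0\to A_0$ splits too, which gives
\[ 0\to A_1\oplus M\to A_0\oplus D_1\to D_0\to0. \]
The last sequence splits, so $M\in\add T'$.
\end{proof}

\subsection{Exchange sequences}
The following sequences go back to \cite{GLS} and \cite{IY}. Loops are allowed here.

\begin{lem}\label{exch}
Let $X$ be a non-projective vertex of a cluster-tilting object $T$. Its source and sink maps fit into exact sequences
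\begin{equation}\label{seqs}
 0\to X\to X^+\to X^*\to0,\qquad 0\to X^*\to X^-\to X\to0
\end{equation}
with $X^*$ indecomposable. For a vertex $Z$, the space $\Ext^1(Z,X^*)$ is $k$ if $Z=X$, and $0$ otherwise. There is an exact sequence
\begin{equation}\label{simple}
 0\to\Hom(T,X)\to\Hom(T,X^+)\to\Hom(T,X^-)\to\Hom(T,X)\to S_X\to0.
\end{equation}
\end{lem}

\begin{proof}
An injective envelope of $X$ is a radical morphism, so it factors through the source map. The source map is therefore an admissible monomorphism. Its cokernel $X^*$ satisfies $\Ext^1(X^*,Z)\simeq\Hom(X,Z)/\rad(X,Z)$, which gives the stated dimensions.

A non-zero summand of $X^*$ in $\add T$ would lift to $X^+$, contradicting left minimality. So every non-zero summand $V$ of $X^*$ has $\Ext^1(T,V)\neq0$. As $\dim\Ext^1(T,X^*)=1$, the object $X^*$ is indecomposable.

Take a non-split sequence $0\to X^*\to W\to X\to0$. In the exact sequence
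\[ \Hom(T,W)\to\Hom(T,X)\to\Ext^1(T,X^*)\to\Ext^1(T,W)\to0, \]
the second map is non-zero, hence surjective. Thus $W\in\add T$, and the image of the first map is the maximal submodule $\rad(T,X)$. The morphism $W\to X$ is right minimal because $X^*$ has no summand in $\add T$. So it is the sink map. Applying $\Hom(T,-)$ to (\ref{seqs}) and splicing gives (\ref{simple}).
\end{proof}

\section{Categorification of matrix mutation}

In this section $\Gamma$ is any finite group and (H) is not assumed. Let $T$ be a $\Gamma$-stable cluster-tilting object, and let $\bar X$ be an orbit of non-projective vertices at which there is no $\Gamma$-loop.

\subsection{Mutation along an orbit}
Write
\[ T=U\oplus\bigoplus_{X\in\bar X}X,\qquad T'=\mu_{\bar X}(T)=U\oplus\bigoplus_{X\in\bar X}X^*. \]
For $X\in\bar X$, both $X^+$ and $X^-$ lie in $\add U$. The source and sink maps of $X$ are thus its minimal $\add U$-approximations, and $T'$ is the mutation considered in \cite{De}.

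\begin{prop}\label{mut}
The object $T'$ is $\Gamma$-stable and cluster-tilting, and the $X^*$ form one orbit of its vertices. In $\add T'$, the sink map of $X^*$ is $X^+\to X^*$ and its source map is $X^*\to X^-$.
\end{prop}

\begin{proof}
The $X^*$ are distinguished from each other, and from the vertices of $U$, by their extensions with $T$. Hence $T'$ is basic. Clearly $(gX)^*\simeq g(X^*)$. The dual of lemma \ref{kernel}, applied to the sum of the sequences $0\to X\to X^+\to X^*\to0$, shows that $T'$ is rigid. These sequences are $T'$-coresolutions, so $T'$ is cluster-tilting by lemma \ref{transfer}.

The cokernel of $\Hom(T',X^+)\to\Hom(T',X^*)$ is $\Ext^1(T',X)\simeq k$, so the image is the radical. The morphism $X^+\to X^*$ is right minimal because its kernel $X$ has no summand in $\add U$. Hence it is the sink map. The source map is treated dually.
\end{proof}

\subsection{Exchange matrices}

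\begin{df}
Put $c(Z,Y)=a(Z,Y)-a(Y,Z)$. The rows of $B(T)$ are indexed by the orbits $\bar Z$ of vertices, and its columns by the orbits $\bar Y$ of non-projective vertices. Its entries are
\[ b_{\bar Z\,\bar Y}=\sum_{Z\in\bar Z}c(Z,Y). \]
\end{df}

We identify $\bar X$ with the orbit of the $X^*$, and use primes for the numbers attached to $T'$.

\begin{thm}\label{mutrule}
If $T$ has no $\Gamma$-$2$-cycle at $\bar X$, then $B(T')=\mu_{\bar X}(B(T))$.
\end{thm}

\begin{proof}
By proposition \ref{mut}, the column $\bar X$ changes sign. Fix a non-projective vertex $Y$ of $U$.

Let $E=\End(T)$. An $E$-module $N$ of finite projective dimension has a class $[N]$ in the Grothendieck group of projective $E$-modules, and this class is additive on exact sequences. By lemma \ref{resol} we may put $[M]=[\Hom(T,M)]$ for every $M\in\Cr$. The classes of the vertices of $T$ form a basis. By (\ref{simple}) and (\ref{seqs}), for $Z$ non-projective and $X\in\bar X$,
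\begin{equation}\label{classes}
 [S_Z]=[Z^+]-[Z^-],\qquad [X^*]=[X^+]-[X].
\end{equation}

Let $Y\to V$ and $W\to Y$ be the source and sink maps of $Y$ in $\add T'$. Apply $\Hom(T,-)$ to the two sequences which lemma \ref{exch} attaches to $Y$ and $T'$. Since $\Ext^1(T,Y)=0$, we get an exact sequence
\[ 0\to\Hom(T,Y)\to\Hom(T,V)\to\Hom(T,W)\to\Hom(T,Y)\to N\to0, \]
which defines $N$. We compute the dimension of $N$ at each vertex of $T$.
\begin{itemize}
 \item At a vertex $Z$ of $U$, the image of $\Hom(Z,W)$ is $\rad(Z,Y)$. So the dimension is $1$ if $Z=Y$, and $0$ otherwise.
 \item At $X\in\bar X$, every morphism $X\to W$ extends to $X^+$, because $\Ext^1(X^*,W)=0$. The image of $\Hom(X^+,W)$ in $\Hom(X^+,Y)$ is $\rad(X^+,Y)$. So the image of $\Hom(X,W)$ is $\rad^2(X,Y)$, computed in $\add T$, and the dimension is $a(X,Y)$.
\end{itemize}
Therefore
\[ [V]-[W]=[N]=[S_Y]+\sum_{X\in\bar X}a(X,Y)[S_X]. \]
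Expand both sides by (\ref{classes}). The coefficient of $[X]$ gives $c'(X^*,Y)=-c(X,Y)$, so the row $\bar X$ changes sign. For a vertex $Z$ of $U$, the coefficient of $[Z]$ then gives
\begin{align*}
 c'(Z,Y)&=c(Z,Y)+\sum_{X\in\bar X}\bigl(c(Z,X)\,a(X,Y)+a(X,Z)\,c(X,Y)\bigr)\\
 &=c(Z,Y)+\sum_{X\in\bar X}\bigl(a(Z,X)\,a(X,Y)-a(X,Z)\,a(Y,X)\bigr).
\end{align*}
As there is no $\Gamma$-$2$-cycle at $\bar X$, all arrows between $\bar X$ and another orbit have the same direction. Thus
\begin{gather*}
 \sum_{Z\in\bar Z}a(Z,X)=[b_{\bar Z\,\bar X}]_+,\qquad \sum_{Z\in\bar Z}a(X,Z)=[-b_{\bar Z\,\bar X}]_+,\\
 \sum_{X\in\bar X}a(X,Y)=[b_{\bar X\,\bar Y}]_+,\qquad \sum_{X\in\bar X}a(Y,X)=[-b_{\bar X\,\bar Y}]_+.
\end{gather*}
Summing the formula for $c'(Z,Y)$ over $Z\in\bar Z$ yields (\ref{fz}).
\end{proof}

\section{Loops and $2$-cycles}

\subsection{Quasi-approximations and submodules}

\begin{df}[{\cite[\S 3.2]{De}}]
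A \emph{right rigid quasi-approximation} of an indecomposable projective object $X$ is a monomorphism $R\to X$ such that:
\begin{itemize}
 \item $R$ is $\Gamma$-rigid;
 \item the projective cover of $R$ has no summand $gX$;
 \item every radical morphism from a $\Gamma$-rigid object to $X$ factors through $R\to X$.
\end{itemize}
Left rigid quasi-approximations are defined dually.
\end{df}

Hypothesis (H) is assumed throughout this section. The conclusions of theorem A$'$ are self-dual, so we may suppose that the quasi-approximations are right ones.

There are finitely many indecomposable projective objects, since they are vertices of the object given by (H). Let $P$ be their sum and $\Lambda=\End(P)$. Computing with projective presentations shows that the exact functor $\Hom(P,-):\Cr\to\md\Lambda$ is bijective on $\Hom$ and on $\Ext^1$. We thus regard $\Cr$ as a full subcategory of $\md\Lambda$, closed under extensions and direct summands. Since $P$ is $\Gamma$-stable, $\dim gM=\dim M$ for every $M\in\Cr$.

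\begin{lem}\label{sub}
The radical of an indecomposable projective $\Lambda$-module is a $\Gamma$-rigid object of $\Cr$. Moreover, $\Cr$ is closed under submodules.
\end{lem}

\begin{proof}
Let $R\to X$ be a quasi-approximation. The submodule $R$ of $X$ contains $\rad X$, by the third condition applied to $P$. It is proper by the second condition. So $R=\rad X$.

It remains to show that a maximal submodule $M'$ of an object $M\in\Cr$ lies in $\Cr$. Let $X\to M/M'$ be a projective cover, and let $Q$ be its pullback along $M\to M/M'$. Then $Q$ is an extension of $M$ by $\rad X$, so $Q\in\Cr$. It is also an extension of $X$ by $M'$, so $Q\simeq M'\oplus X$.
\end{proof}

\begin{prop}\label{maxct}
Every maximal $\Gamma$-stable rigid object is cluster-tilting.
\end{prop}

\begin{proof}
Let $T$ be one without $\Gamma$-loops. We first show that $\End(T)$ has finite global dimension. By lemma \ref{resol}, $\Hom(T,N)$ has projective dimension at most $1$ when $N$ is $\Gamma$-rigid. It suffices to find a syzygy of this form for each $S_X$. If $X$ is projective, the first syzygy is $\Hom(T,\rad X)$. Otherwise, let $U$ be the sum of the vertices outside $\bar X$. The sink map of $X$ is a right $\add U$-approximation. Its kernel $K$ is $\Gamma$-rigid, by lemma \ref{kernel} applied to the sum of its translates, and the second syzygy is $\Hom(T,K)$.

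Now let $\Ext^1(T,M)=0$. We prove that $M\in\add T$ by induction on the projective dimension of $\Hom(T,M)$. A minimal right $\add T$-approximation gives $0\to K\to M_0\to M\to0$, where $\Ext^1(T,K)=0$ and $\Hom(T,K)$ is the first syzygy of $\Hom(T,M)$. If this syzygy vanishes then $K=0$, as $P\in\add T$. Otherwise $K\in\add T$ by induction. In both cases the sequence splits. So $T$ is cluster-tilting.

If $T'$ is any maximal $\Gamma$-stable rigid object, the vertices of $T$ have $T'$-coresolutions by lemma \ref{resol}, and lemma \ref{transfer} applies.
\end{proof}

\subsection{Twisted traces}
Let $T=\bigoplus_iT_i$ be a $\Gamma$-stable cluster-tilting object with vertices $T_i$. Let $E=\End(T)$, let $J$ be its radical, and let $e_i$ be the idempotent of $T_i$.

For $g\in\Gamma$, choose isomorphisms $gT_i\to T_{\sigma i}$, where $\sigma$ is the permutation induced by $g$. Let $\theta:gT\to T$ be their sum. Then $\gamma(u)=\theta\, g(u)\,\theta^{-1}$ is an automorphism of $E$, and $\gamma(e_i)=e_{\sigma i}$.

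\begin{prop}\label{trace}
Let $t:E\to k$ be a linear form such that $t(vu)=t(\gamma(u)v)$ for all $u,v\in E$. Then $t(J)=0$.
\end{prop}

\begin{proof}
We construct linear forms $\tau:\Hom(M,gM)\to k$, for all $M\in\Cr$, such that
\begin{equation}\label{cyc}
 \tau(vu)=\tau(g(u)v)\qquad\text{for all } u:M\to N,\ v:N\to gM.
\end{equation}

(1) For $M\in\add T$, write $\id_M=\sum_s\pi_s\iota_s$ with $\iota_s:M\to T$ and $\pi_s:T\to M$. For $M=T$ take the single term $\pi=\iota=\id_T$. Put $\tau(f)=\sum_st(\theta\,g(\iota_s)f\pi_s)$. If $\id_N=\sum_r\pi'_r\iota'_r$, then
\[ \tau(vu)=\sum_{r,s}t\bigl((\theta\,g(\iota_s)v\pi'_r)(\iota'_ru\pi_s)\bigr)
 =\sum_{r,s}t\bigl(\theta\,g(\iota'_ru\pi_s\iota_s)\,v\pi'_r\bigr)=\tau(g(u)v). \]

(2) For every $M\in\Cr$, fix a $T$-resolution $0\to M_1\xrightarrow{\partial}M_0\to M\to0$, trivial if $M\in\add T$. Its image under $g$ is a $T$-resolution of $gM$. Since $T$ is rigid, morphisms lift to resolutions. Lift $f:M\to gM$ to $f_i:M_i\to gM_i$, and put
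\[ \tau(f)=\tau(f_0)-\tau(f_1). \]
Two lifts differ by $(g(\partial)h,\,h\partial)$ for some $h:M_0\to gM_1$, so $\tau(f)$ is well defined by (1). If $(u_i)$ lifts $u$ and $(v_i)$ lifts $v$, then $(v_iu_i)$ lifts $vu$ and $(g(u_i)v_i)$ lifts $g(u)v$. Hence (\ref{cyc}) holds on $\Cr$.

(3) For $f:M\to gM$, put $f^{(m)}=g^{m-1}(f)\cdots g(f)f$, and call $f$ nilpotent if some $f^{(m)}$ vanishes. We show by induction on $\dim M$ that $\tau(f)=0$ in this case. Let $M\neq0$. Then $f$ is not invertible and $\dim gM=\dim M$, so the image $N$ of $f$ has smaller dimension. By lemma \ref{sub}, $N\in\Cr$. Write $f=vu$ with $u:M\to N$ and $v:N\to gM$, and put $f'=g(u)v$. Then
\[ f'^{(m+1)}=g^{m+1}(u)\,g(f^{(m)})\,v, \]
so $f'$ is nilpotent. By (\ref{cyc}) and induction, $\tau(f)=\tau(f')=0$.

Finally, let $x\in J$. The morphism $\theta^{-1}x$ is nilpotent, because the radical of $\add T$ is nilpotent. So $t(x)=\tau(\theta^{-1}x)=0$.
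\end{proof}

\subsection{The quiver of a $\Gamma$-stable cluster-tilting object}
We keep this notation and put $A=J/J^2$ and $J_d=\bigoplus_ie_{\sigma i}J^de_i$. The paths of length $1$ and $2$ from a vertex to its image under $g$ span the spaces
\[ W_1=\bigoplus_ie_{\sigma i}Ae_i=J_1/J_2,\qquad W_2=\bigoplus_{i,j}e_{\sigma i}Ae_j\otimes e_jAe_i. \]

\begin{lem}\label{norel}
If $T$ has no $\Gamma$-loops, then $J_1=J_2$ and multiplication is an isomorphism $W_2\to J_2/J_3$.
\end{lem}

\begin{proof}
The first claim is clear. Fix $i$, put $X=T_{\sigma i}$, and let $s:X^-\to X$ be the sink map. We have $\rad^{m+1}(T_i,X)=s\circ\rad^m(T_i,X^-)$, and the $i$-th component of the multiplication is the map
\[ \rad(T_i,X^-)/\rad^2(T_i,X^-)\longrightarrow\rad^2(T_i,X)/\rad^3(T_i,X) \]
induced by $s$. So it is enough to show that every $f:T_i\to X^-$ with $sf=0$ lies in $\rad^2$.

Since $s$ is right minimal, every morphism $w:L\to X^-$ of $\add T$ with $sw=0$ is radical. It therefore suffices to factor $f$ through such a $w$, where $L$ has no summand in $\bar X$. If $X$ is not projective, take $L=X^+$ and use (\ref{simple}). If $X$ is projective, $s$ induces a right $\add T$-approximation of $\rad X$, whose kernel $L$ lies in $\add T$ by lemma \ref{resol}. A summand of $L$ in $\bar X$ would be injective and would split off from $X^-$, contradicting minimality.
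\end{proof}

\begin{thm}\label{nocycle}
If $\Gamma$ has square-free exponent, then $T$ has no $\Gamma$-loops and no $\Gamma$-$2$-cycles.
\end{thm}

\begin{proof}
Suppose that there is a path of length $d\in\{1,2\}$ from a vertex $X$ to $gX$. We treat $d=1$ first, so that for $d=2$ we may assume that $T$ has no $\Gamma$-loops. In both cases $W_d\simeq J_1/J_{d+1}$, by lemma \ref{norel}.

(1) \emph{Choice of $g$.} Let $n$ be the length of the orbit of $X$ under $g$, and let $nm$ be the order of $g$. As $nm$ is square-free, there is an integer $l$ with $l\equiv1\pmod n$ and $l\equiv0\pmod m$. Replacing $g$ by $g^l$, we may assume that $g$ has order $n$.

(2) \emph{Rotation.} Define $\rho$ on $W_1$ by $\rho=\gamma$, and on $W_2$ by $\rho(v\otimes u)=\gamma(u)\otimes v$. Thus $\rho^d$ is the action of $\gamma$ on $W_d$. The automorphism $\gamma^n$ is conjugation by
\[ z=\theta\,g(\theta)\cdots g^{n-1}(\theta)\in E, \]
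and $\gamma(z)=z$ because $g^n=1$. Hence $z\equiv\sum_i\lambda_ie_i$ modulo $J$, with $\lambda_{\sigma i}=\lambda_i\in k^\times$. Conjugation by $z$ multiplies a path from $T_i$ to $T_{\sigma i}$ by $\lambda_{\sigma i}/\lambda_i=1$. So $\rho^{dn}$ is the identity of $W_d$.

The map $\rho$ permutes the summands of $W_d$, by $i\mapsto\sigma i$ if $d=1$ and by $(i,j)\mapsto(j,\sigma i)$ if $d=2$. The summand containing the given path has $dn$ distinct images. Indeed, $X$ has $n$ images under the powers of $g$, and for $d=2$ the middle vertex lies outside $\bar X$. Let $\phi_0$ be a non-zero linear form supported on this summand. Then $\phi=\sum_{r=0}^{dn-1}\phi_0\circ\rho^r$ is a non-zero $\rho$-invariant linear form on $W_d$.

(3) \emph{The trace.} Regard $\phi$ as a form on $J_1$ which vanishes on $J_{d+1}$. Define $t:E\to k$ by $t(e_i)=0$ and
\[ t(x)=\phi\Bigl(\sum_ie_{\sigma i}xe_i\Bigr)\qquad(x\in J). \]
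We check that $t(vu)=t(\gamma(u)v)$ when each of $u$ and $v$ is some $e_i$ or lies in $J$.
\begin{itemize}
 \item If $u=e_i$ and $v=e_j$, both sides vanish.
 \item If $u=e_i$ and $v\in J$, both sides equal $\phi(e_{\sigma i}ve_i)$.
 \item If $u\in J$ and $v=e_{\sigma i}$, the two sides are $\phi(x)$ and $\phi(\gamma(x))$, where $x=e_{\sigma i}ue_i$. They agree since $\gamma$ acts as $\rho^d$.
 \item If $u,v\in J$, both sides vanish for $d=1$. For $d=2$, they are $\phi(w)$ and $\phi(\rho(w))$, where $w\in W_2$ is the class of $\sum_{i,j}e_{\sigma i}ve_j\otimes e_jue_i$.
\end{itemize}
Since $t(J)\neq0$, this contradicts proposition \ref{trace}.
\end{proof}

\begin{rem}\label{limit}
The assumption on $\Gamma$ is used only in step (1). Without it, $g$ may for instance have order $4$ while $g^2$ fixes the vertices and acts by $-1$ on $W_d$. Then $\rho$ has no invariant form, and the trace gives no information.

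For general $\Gamma$, the argument of \cite[\S 3.3]{De} excludes $\Gamma$-loops by quoting \cite{Ig}. It excludes $\Gamma$-$2$-cycles by writing a composite $ab$ of two arrows in $\Cr\Gamma$ as a sum of commutators, and reading off a relation. However, the two ends of $ab$ need not be isomorphic in $\Cr\Gamma$. In that case $ab$ is already a commutator with an idempotent in the path algebra, and we do not see how to obtain a relation. We know of no counterexample to the general statement.
\end{rem}

\section{Applications}\label{appl}

The groups which fold connected Dynkin diagrams in \cite[\S 4.2]{De} are $\Z/2\Z$, $\Z/3\Z$ and $\mathfrak S_3$. All three have square-free exponent. For other types, \cite[\S 4.1]{De} uses cyclic groups of arbitrary order. The following construction can be used instead.

\begin{prop}\label{unfold}
Let $B=(b_{ij})$ be a skew-symmetrizable square matrix. There is a quiver $Q$ with an action of an abelian group $\Gamma$ of square-free exponent, without $\Gamma$-loops or $\Gamma$-$2$-cycles, whose folded matrix is $B$. If $B$ is acyclic, so is $Q$.
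\end{prop}

\begin{proof}
Choose positive integers $d_i$ with $b_{ij}d_j=-b_{ji}d_i$. For $d=\prod_pp^{m_p}$, put $\Gamma_d=\prod_p(\Z/p\Z)^{m_p}$. When $d$ divides $d'$, forgetting the last coordinates gives a surjection $\Gamma_{d'}\to\Gamma_d$, and these surjections are compatible. Let $\Gamma=\Gamma_D$, where $D$ is a common multiple of the $d_i$. It acts by translation on each $\Gamma_d$ with $d$ dividing $D$.

The vertex set of $Q$ is the disjoint union of the $\Gamma_{d_i}$. If $b_{ij}>0$, the least common multiple $l$ of $d_i$ and $d_j$ divides $b_{ij}d_j$. Take $b_{ij}d_j/l$ copies of $\Gamma_l$ as arrows from $\Gamma_{d_i}$ to $\Gamma_{d_j}$, with the two projections as source and target. Each vertex of $\Gamma_{d_j}$ receives $b_{ij}$ of these arrows, and each vertex of $\Gamma_{d_i}$ emits $-b_{ji}$ of them. So the folded matrix is $B$. The other claims hold because there are arrows from $\Gamma_{d_i}$ to $\Gamma_{d_j}$ only when $b_{ij}>0$.
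\end{proof}

In \cite[\S 4.3]{De}, hypothesis (H) is checked for the categories $\Cr_M$ of Gei\ss, Leclerc and Schr\"oer attached to any acyclic quiver with an admissible group action. Starting from the quiver of proposition \ref{unfold}, theorems A and A$'$ thus supply the mutation theory needed there, for every symmetrizable Kac-Moody type and every acyclic exchange matrix.

\end{document}
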